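\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the minimum support theorem\\ for eigenfunctions of Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vorob'ev, Mogilnykh and Valyuzhenich proved that for $n\ge n_0(i,w)$ the
smallest support of an eigenfunction of $J(n,w)$ with the eigenvalue
$(w-i)(n-w-i)-i$ has size $2^i\binom{n-2i}{w-i}$, and they found all
extremal functions. We give a short self-contained proof of both
statements by comparing an extremal function with its images under
transpositions. The proof also leads to explicit values of $n_0(i,w)$.
\end{abstract}

\section{Introduction}

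A nonzero real function $f$ on the vertices of a graph is a
$\lambda$-{\it eigenfunction} if, at every vertex $v$, the values of $f$
on the neighbors of $v$ add up to $\lambda f(v)$. Its {\it support}
$\supp(f)$ consists of the vertices where $f$ does not vanish. We call a
$\lambda$-eigenfunction {\it optimal} if no $\lambda$-eigenfunction of the
same graph has a support of smaller size.

By a $k$-{\it set} we mean a $k$-element subset of $[n]=\{1,\ldots,n\}$.
The {\it Johnson graph} $J(n,w)$ has the $w$-sets as vertices, and $A$ is
adjacent to $B$ when $|A\cap B|=w-1$. Throughout, $1\le i\le w$ and
$n\ge 2w$, and we write
$$\lambda_i(n,w)=(w-i)(n-w-i)-i.$$

Eigenfunctions with small support arise as differences of combinatorial
designs, that is, as trades or null designs; see the survey \cite{SV}. The
smallest null designs were studied by Frankl and Pach \cite{FP}, Hwang
\cite{Hwang}, and Liebler and Zimmermann \cite{LZ}, whose results describe
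the optimal $\lambda_i(n,w)$-eigenfunctions for $i=w$. Vorob'ev, Mogilnykh
and Valyuzhenich \cite{VMV} described them for all $i\le w$ and large $n$.

The only earlier proof of the latter theorem that we know of is the
original one, which goes by induction on $i$. A reduction to $J(n-2,w-1)$,
a partition of the coordinates and a count of edges show that a function
with small support depends on at most $2w$ coordinates. The eigenvalue
equation is then transferred to a hypercube and four cases are examined,
two of them by iterated differences. The result for $i=w$ is quoted from
the literature.

In this note we prove the whole theorem, including the case $i=w$, without
induction on $i$ and without this case analysis. From \cite{VMV} we keep
the general plan: find a bounded set $X$ of coordinates that determines the
function, and look at the smallest intersections with $X$. Both steps
become short. First, if two points lie in few members of the support of an
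optimal $f$ and $\tau$ swaps them, then $f-f\circ\tau$ has a smaller
support than $f$, so it is zero. This gives $X$ at once. Second, we study
the function on $i$-sets that induces $f$, rather than $f$ itself, and the
four cases turn into one inequality.

The differences $f-f\circ\tau$ appear in another form in \cite{VMV}. The
principle that such a difference is either zero or has large support was
used by Filmus and Ihringer \cite{FI} for Boolean functions of low degree,
in the spirit of Nisan and Szegedy \cite{NS}. In \cite{FI} it is derived
from hypercontractivity, while here optimality alone supplies it.

\section{Preliminaries}

\subsection{Induced functions and eigenspaces of Johnson graphs}

The three statements of this subsection are known. We prove them so that
the main theorem depends on no outside result.

A real function $g$ on the $i$-sets {\it induces} \cite{AM} the following
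function on the $w$-sets:
$$I^{i,w}(g)(A)=\sum_{R\subseteq A,\ |R|=i}g(R).$$
We say that $g$ is {\it null} if
\begin{equation}\label{null}
\sum_{R\supseteq Q}g(R)=0
\end{equation}
for every $(i-1)$-set $Q$. In that case (\ref{null}) holds whenever
$|Q|<i$, because adding up the equations for the $(i-1)$-sets that contain
$Q$ counts each $R\supseteq Q$ exactly $i-|Q|$ times.

The following description of the eigenspaces is classical \cite{Delsarte},
and the proof is the usual one with raising and lowering operators.

\begin{theorem}\label{induced}
The map $I^{i,w}$ is a bijection from the null functions on $i$-sets onto
the $\lambda_i(n,w)$-eigenspace of $J(n,w)$.
\end{theorem}

\begin{proof}
Let $\mathcal A_k$ be the adjacency matrix of $J(n,k)$ and let
$E_k=\ker(\mathcal A_k-\lambda_i(n,k))$. Fix $k$ with $i\le k\le w$, put
$U=I^{k-1,k}$, and let $D$ be the transpose of $U$. Adjacent sets have one
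common subset on the level below and one common superset on the level
above, so
$$UD=\mathcal A_k+k,\qquad DU=\mathcal A_{k-1}+(n-k+1).$$
The number $\mu=(k-i)(n-k-i+1)$ satisfies
$$\mu=\lambda_i(n,k)+k=\lambda_i(n,k-1)+(n-k+1).$$
If $k=i$, then $\mu=0$ and $E_i=\ker D^{T}D=\ker D$, which is the space of
null functions. If $k>i$, then $\mu\ne0$, $E_{k-1}=\ker(DU-\mu)$ and
$E_k=\ker(UD-\mu)$. Hence $U$ maps $E_{k-1}$ bijectively onto $E_k$, with
inverse $D/\mu$. The composition of these bijections for $k=i+1,\ldots,w$
is $(w-i)!\,I^{i,w}$.
\end{proof}

Choose $i$ disjoint pairs $\{a,a'\}$ in $[n]$, where $a$ runs over an
$i$-set $M$. As in \cite{VMV}, put
$$f^{i,w,n}(A)=
\begin{cases}
(-1)^{|A\cap M|},&\text{if $A$ contains exactly one point of each pair,}\\
0,&\text{otherwise.}
\end{cases}$$

\begin{proposition}[\cite{VMV}]\label{example}
For every choice of the pairs, $f^{i,w,n}$ is a
$\lambda_i(n,w)$-eigenfunction of $J(n,w)$ with exactly
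$2^i\binom{n-2i}{w-i}$ nonzeros.
\end{proposition}

\begin{proof}
The number of nonzeros is clear. If $x$ is the characteristic vector of
$A$, then $f^{i,w,n}(A)=\prod_{a\in M}(x_{a'}-x_a)$, and expanding the
product gives $f^{i,w,n}=I^{i,w}(f^{i,i,n})$. Every $(i-1)$-set $Q$ misses
some pair $\{a,a'\}$. For $g=f^{i,i,n}$ only the sets $Q\cup\{a\}$ and
$Q\cup\{a'\}$ can contribute to (\ref{null}), and their contributions
cancel. So $f^{i,i,n}$ is null and Theorem \ref{induced} applies.
\end{proof}

For the next theorem see \cite{FP}, \cite{Hwang}, \cite{LZ}. The idea of
obtaining the bound from intersections with one fixed set goes back to
Frankl and Pach.

\begin{theorem}\label{trade}
Let $g$ be a nonzero null function on $i$-sets with $|\supp(g)|\le 2^i$.
Then $g$ is a multiple of $f^{i,i,n}$ for some choice of the pairs.
\end{theorem}

\begin{proof}
Let $G=\supp(g)$. For $S\in G$ and $T\subseteq S$, inclusion--exclusion and
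(\ref{null}) give
$$\sum_{R:\,R\cap S=T}g(R)
=\sum_{Q:\,T\subseteq Q\subseteq S}(-1)^{|Q\setminus T|}\sum_{R\supseteq Q}g(R)
=(-1)^{|S\setminus T|}g(S)\ne0.$$
Thus each of the $2^i$ subsets of $S$ equals $R\cap S$ for some $R\in G$.
It follows that $|G|=2^i$, that this $R$ is unique, and that
\begin{equation}\label{sign}
g(R)=(-1)^{|S\setminus R|}g(S)\quad\text{for all }R,S\in G.
\end{equation}

Now fix $S\in G$. For $a\in S$, the member of $G$ that meets $S$ in
$S\setminus\{a\}$ has the form $S_a=(S\setminus\{a\})\cup\{a'\}$ with
$a'\notin S$, and $g(S_a)=-g(S)$. Applying (\ref{sign}) to $S$ and to
$S_a$, we see that $|S\setminus R|$ and $|S_a\setminus R|$ have different
parities for every $R\in G$. This means that every $R\in G$ contains
exactly one of $a$ and $a'$. In particular, for $b\in S\setminus\{a\}$ the
set $S_b$ contains $a$ and $b'$, so $b'\ne a'$. Hence the pairs $\{a,a'\}$
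are disjoint, and $G$ consists of all $2^i$ sets formed by one point of
each pair. By (\ref{sign}), $g=(-1)^ig(S)f^{i,i,n}$ with $M=S$.
\end{proof}

\subsection{Symmetry lemma}

Permutations of $[n]$ act on $J(n,w)$ as automorphisms, so they preserve
its eigenspaces. The next lemma uses nothing else about eigenfunctions.

\begin{lemma}\label{symmetry}
Let $f$ be an optimal eigenfunction of $J(n,w)$ with support $F$, and let
$X$ be the set of points of $[n]$ that lie in at least $|F|/4$ members of
$F$. Then $|X|\le 4w$, and $f$ is invariant under all permutations of
$[n]\setminus X$.
\end{lemma}

\begin{proof}
Counting incidences gives $|X|\cdot|F|/4\le w|F|$, so $|X|\le4w$.

Let $\tau$ be the transposition of two points $a,b\notin X$, and let $F'$
consist of the members of $F$ that meet $\{a,b\}$. Then $|F'|<|F|/2$. If
$f(A)\ne f(\tau A)$, then both $A$ and $\tau A$ meet $\{a,b\}$, and at
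least one of them is in $F$. So the support of $f-f\circ\tau$ lies in
$F'\cup\tau F'$, which has fewer than $|F|$ members. Since $f-f\circ\tau$
belongs to the same eigenspace as the optimal function $f$, it is zero.
These transpositions generate all permutations of $[n]\setminus X$.
\end{proof}

\section{Main result}

\begin{theorem}[\cite{VMV}]\label{main}
For all integers $w\ge i\ge1$ there is a number $n_0(i,w)$ with the
following property. If $n\ge n_0(i,w)$, then every
$\lambda_i(n,w)$-eigenfunction $f$ of $J(n,w)$ satisfies
$$|\supp(f)|\ge 2^i\binom{n-2i}{w-i},$$
and equality holds if and only if $f$ is a multiple of $f^{i,w,n}$ for some
choice of the pairs.
\end{theorem}

\begin{proof}
By Proposition \ref{example}, it suffices to show that every optimal $f$ is
a multiple of some $f^{i,w,n}$. Take $F$ and $X$ from Lemma
\ref{symmetry}. By Theorem \ref{induced}, $f=I^{i,w}(g)$ for a unique null
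function $g$. If $\pi$ is a permutation of $[n]\setminus X$, then
$g\circ\pi$ is null and induces $f\circ\pi=f$, so $g\circ\pi=g$. Therefore
$g(S)$ depends only on $S\cap X$.

Among the sets $S\cap X$ with $g(S)\ne0$, let $t\le i$ be the smallest
size, and let $m\ge1$ be the number of distinct sets of this size. Let
$T=S\cap X$ be one of them, and let $A$ be any $w$-set with $A\cap X=T$.
For an $i$-set $R\subseteq A$ we have $g(R)=g(S)$ if $R\supseteq T$, and
$g(R)=0$ otherwise, since then $|R\cap X|<t$. Hence
$f(A)=\binom{w-t}{i-t}g(S)\ne0$. Counting these sets $A$ and using the
optimality of $f$, we obtain
\begin{equation}\label{count}
m\binom{n-|X|}{w-t}\le|F|\le 2^i\binom{n-2i}{w-i}.
\end{equation}
Since $|X|\le4w$, this gives
$m\le 2^i\binom{n-2i}{w-i}\big/\binom{n-4w}{w-t}$ for $n\ge5w$. As
$n\to\infty$, the right-hand side tends to $0$ for each $t<i$, and to $2^i$
for $t=i$. But $m$ is a positive integer. So for all $n$ beyond a bound
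that depends only on $i$ and $w$, we have $t=i$ and $m\le2^i$.

The equality $t=i$ says that all members of $\supp(g)$ are contained in
$X$, and thus $|\supp(g)|=m\le2^i$. By Theorem \ref{trade}, $g$ is a
multiple of $f^{i,i,n}$, and so $f$ is a multiple of
$I^{i,w}(f^{i,i,n})=f^{i,w,n}$.
\end{proof}

Some condition on $n$ is necessary. For example, the function on $J(6,2)$
induced by $(1,1,1,-1,-1,-1)$, which occurs in \cite{V}, has $6<8$
nonzeros. The problem of estimating $n_0(i,w)$ is raised at the end of
\cite{VMV}. We close with the estimates that follow from (\ref{count}).
They are a supplement and are not needed for Theorem \ref{main}.

\begin{proposition}\label{threshold}
In Theorem \ref{main} one can take
$$n_0(i,w)=\min\{4(2^i+1)w^2,\ 16^{i+1}w\}.$$
\end{proposition}

\begin{proof}
Keep the notation of the previous proof, and put $q=2^i+1$ and $r=w-i$.
Suppose that $|X|\le k$ and $n\ge qkw$ for some integer $k\ge2$. For
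$0\le s<w$ we have
$\binom{n-k}{s+1}/\binom{n-k}{s}\ge(n-k-w)/w\ge qk-k-1\ge q$. Also, the
proportion of $r$-sets that meet a given $k$-set is at most $kr/n<1/q$. So
(\ref{count}) gives
$$2^i\binom nr\ge m\,q^{i-t}\binom{n-k}{r}
>m\,q^{i-t}\,\frac{2^i}{q}\binom nr.$$
Thus $mq^{i-t}<q$, that is, $t=i$ and $m\le2^i$, as required. Taking $k=4w$
proves the first estimate.

Now let $n\ge16^{i+1}w$ and $k=4i+4$. Then $n\ge2^kw\ge qkw$, so it
remains to show that $|X|\le k$. We use the following fact
\cite[Lemma 5.1.6]{ABPSS} (see also \cite{KK}): if $i\le w\le n-i$ and a
real polynomial of degree at most $i$ is nonzero on some binary vector of
length $n$ and weight $w$, then it is nonzero on at least
$\binom{n-2i}{w-i}$ such vectors. For the polynomial
$\sum_S g(S)\prod_{a\in S}x_a$ it gives
$$|F|\ge\binom{n-2i}{r}\ge\Bigl(1-\frac{2ir}{n}\Bigr)\binom nr
\ge\frac12\binom nr.$$
Suppose that $X$ contains a $k$-set $Y$. Then
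$\sum_{A\in F}|A\cap Y|\ge(i+1)|F|$ by the definition of $X$. Since
$j-i\le\binom{j}{i+1}$ for all integers $j\ge0$, we get
$$|F|\le\sum_{A\in F}\binom{|A\cap Y|}{i+1}
\le\binom{k}{i+1}\binom{n-i-1}{r-1}
\le2^{k-1}\,\frac rn\binom nr<\frac12\binom nr,$$
where $\binom{n-i-1}{r-1}=0$ if $r=0$. This contradiction shows that
$|X|<k$.
\end{proof}

For fixed $i$ the second estimate is linear in $w$. We make no claim that
its dependence on $i$ is best possible.

\begin{thebibliography}{99}

\bibitem{ABPSS} P. Amireddy, A. R. Behera, M. Paraashar, S. Srinivasan,
M. Sudan, Low degree local correction over the Boolean cube, in Proc. SODA
2025; arXiv:2411.07374.

\bibitem{AM} S. V. Avgustinovich, I. Yu. Mogilnykh, Induced perfect
colorings, Siberian Electronic Mathematical Reports, 8 (2011),
pp. 310--316.

\bibitem{Delsarte} P. Delsarte, An algebraic approach to the association
schemes of coding theory, Philips Res. Rep. Suppl., 10 (1973), pp. 1--97.

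\bibitem{FI} Y. Filmus, F. Ihringer, Boolean constant degree functions on
the slice are juntas, Discrete Math., 342 (2019), 111614;
arXiv:1801.06338.

\bibitem{FP} P. Frankl, J. Pach, On the number of sets in a null
$t$-design, European J. Combin., 4 (1983), pp. 21--23.

\bibitem{Hwang} H. L. Hwang, On the structure of $(v,k,t)$ trades,
J. Stat. Plann. Inference, 13 (1986), pp. 179--191.

\bibitem{KK} N. Keller, O. Klein, A structure theorem for almost low-degree
functions on the slice, arXiv:1901.08839 (2019).

\bibitem{LZ} R. A. Liebler, K. H. Zimmermann, Combinatorial $S_n$-modules
as codes, J. Algebraic Combin., 4 (1995), pp. 47--68.

\bibitem{NS} N. Nisan, M. Szegedy, On the degree of Boolean functions as
real polynomials, Comput. Complexity, 4 (1994), pp. 301--313.

\bibitem{SV} E. Sotnikova, A. Valyuzhenich, Minimum supports of
eigenfunctions of graphs: a survey, arXiv:2102.11142 (2021).

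\bibitem{V} K. Vorob'ev, Equitable 2-partitions of Johnson graphs with the
second eigenvalue, arXiv:2003.10956 (2020).

\bibitem{VMV} K. Vorob'ev, I. Mogilnykh, A. Valyuzhenich, Minimum supports
of eigenfunctions of Johnson graphs, Discrete Math., 341 (2018),
pp. 2151--2158; arXiv:1706.03987.

\end{thebibliography}
\end{document}
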